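# Profinite groups with abelian centralizers: a proof by Sylow theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shumyatsky, Zalesskii and Zapata proved that a profinite group in which all nontrivial elements have abelian centralizers is virtually abelian or virtually pro-$p$. We give a short proof that uses only Sylow's theorems, the Frattini argument and one counting identity.

## 1. Introduction

A group is a *CA-group* if the centralizer of every nontrivial element is abelian. The following is the main theorem of Shumyatsky, Zalesskii and Zapata [SZZ].

**Theorem.** *Every profinite CA-group has an open normal subgroup that is abelian or pro-$p$ for some prime $p$.*

**Previous proofs.** The proof in [SZZ] bounds the Fitting height of prosoluble CA-groups. It then constructs a characteristic series of length at most 35 with pronilpotent or semisimple factors, and argues by induction along that series. It uses:

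- Zelmanov's theorem that compact torsion groups are locally finite [Z];
- the Feit–Thompson theorem and the structure of finite CA-groups;
- the Khukhro–Shumyatsky bound on nonsoluble length [KS], which depends on the classification of finite simple groups;
- Wilson's results on series in profinite groups [W].

Shumyatsky [S1] proved more generally that profinite groups with pronilpotent centralizers are virtually pronilpotent. Shumyatsky and Thillaisundaram [ST] proved that profinite groups with metabelian centralizers are virtually pro-$p$ or virtually soluble. Both proofs again pass through Fitting height, nonsoluble length and Wilson's results. I know of no earlier proof of the Theorem that avoids this route.

**What is new.** We prove the Theorem in full without any of the results just listed. We also need no Hall subgroups, Sylow bases, Frattini covers or normal series. The key observation is Lemma 3: a centralizer that is not normal meets trivially every abelian Sylow subgroup of every sufficiently small open normal subgroup. It leads directly to the conclusion that a profinite CA-group with no nontrivial abelian normal subgroup is virtually pro-$p$. The other case takes one paragraph. The generalizations in [S1, ST], and the supplementary theorems of [SZZ] on the finite quotient, are not treated here.

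**Borrowed ideas.** Lemma 1 is a standard fact on coprime action, and we apply it as in [ST, Lemma 2.4]. The use of two primes in Proposition 2 parallels an argument in [S1, §3]. The Frattini argument is used to compare two infinite Sylow subgroups in [S2, Lemma 4.4]. Lemma 5 is in the spirit of Herfort's theorem that a profinite torsion group involves only finitely many primes [H]. The identity that ends its proof is the classical reason why a Frobenius group cannot be a Frobenius complement.

## 2. Preliminaries

Throughout, $G$ is a profinite CA-group and all subgroups are closed. We write $U\trianglelefteq_o G$ when $U$ is an open normal subgroup. For a profinite group $H$, let $\pi(H)$ be the set of primes for which $H$ has a nontrivial Sylow subgroup.

We use basic profinite Sylow theory [RZ, §2.3]. Every pro-$p$ subgroup of $H$ lies in a Sylow $p$-subgroup, the Sylow $p$-subgroups are conjugate, and $H$ is topologically generated by its Sylow subgroups. If $K\trianglelefteq H$ and $P$ is a Sylow $p$-subgroup of $H$, then $P\cap K$ and $PK/K$ are Sylow $p$-subgroups of $K$ and $H/K$. Conjugacy gives the *Frattini argument*: $H=K\,N_H(S)$ for every Sylow subgroup $S$ of $K$.

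The CA condition has two immediate consequences.

**(C1)** *If $B\le G$ is abelian and $1\ne b\in B$, then $C_G(B)=C_G(b)$.* Indeed, $C_G(b)$ is abelian and contains $B$.

**(C2)** *Finite $p$-subgroups of $G$ are abelian.* Indeed, a nontrivial finite $p$-group has a nontrivial central element.

**Lemma 1.** *Let $p\neq q$ be primes and let $U\trianglelefteq_o G$. If a pro-$p$ subgroup $P\le U$ normalizes a pro-$q$ subgroup $Q\le G$, then $Q=(Q\cap U)\,C_Q(P)$.*

*Proof.* The subgroup $PQ\cap U=(Q\cap U)P$ is normal in $PQ$ and has $P$ as a Sylow subgroup. The Frattini argument gives $PQ=(Q\cap U)N_{PQ}(P)$, and hence $Q=(Q\cap U)N_Q(P)$. Finally, $[N_Q(P),P]\le P\cap Q=1$. ∎

## 3. Groups with a nontrivial abelian normal subgroup

**Proposition 2.** *The Theorem holds if $G$ has a nontrivial abelian normal subgroup.*

*Proof.* Let $A$ be the centralizer of such a subgroup. Then $A$ is nontrivial, abelian and normal. By (C1), $C_G(a)=A$ whenever $1\ne a\in A$.

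For each $q\in\pi(A)$, the Sylow $q$-subgroup $A_q$ of $A$ is normal in $G$. Choose $U_q\trianglelefteq_o G$ not containing $A_q$. By Lemma 1, a pro-$\ell$ subgroup of $U_q$ with $\ell\ne q$ centralizes a nontrivial element of $A_q$. Therefore

$$\text{every pro-}\ell\text{ subgroup of }U_q\text{ with }\ell\neq q\text{ lies in }A. \tag{1}$$

Fix $q\in\pi(A)$. If $U_q$ is pro-$q$, we are done. Otherwise (1) shows that $\pi(A)$ contains a prime $p\ne q$. Applying (1) to both $U_p$ and $U_q$, we see that every Sylow subgroup of $U_p\cap U_q$ lies in $A$. So the open normal subgroup $U_p\cap U_q$ lies in $A$ and is abelian. ∎

## 4. Groups with no nontrivial abelian normal subgroup

In Lemmas 3–5 we assume that **$G$ has no nontrivial abelian normal subgroup**.

**Lemma 3.** *For each $1\ne x\in G$ there is $V_x\trianglelefteq_o G$ with the following property. If $W\trianglelefteq_o G$ and $W\le V_x$, then $C_G(x)$ meets every abelian Sylow subgroup of $W$ trivially.*

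*Proof.* The subgroup $A=C_G(x)$ is nontrivial and abelian, so it is not normal. Thus $N_G(A)$ is a proper closed subgroup, and we can choose $V_x\trianglelefteq_o G$ with $V_xN_G(A)\ne G$.

Let $W$ be as in the statement. Suppose that an abelian Sylow subgroup $S$ of $W$ contains an element $1\ne a\in A$. By (C1), $C_G(S)=C_G(a)=A$, so $N_G(S)\le N_G(A)$. The Frattini argument now gives $G=W N_G(S)\le V_xN_G(A)$, a contradiction. ∎

**Lemma 4.** *The Sylow $p$-subgroups of $G$ are infinite for at most one prime $p$.*

*Proof.* First we show that

$$S\cap W\text{ is non-abelian for every infinite Sylow subgroup }S\text{ of }G\text{ and every }W\trianglelefteq_o G. \tag{2}$$

Suppose that $S\cap W$ is abelian, and pick $1\ne x\in S\cap W$. Then $S\cap W\cap V_x$ is an infinite abelian Sylow subgroup of $W\cap V_x$ contained in $C_G(x)$. This contradicts Lemma 3, and proves (2).

Now suppose that $G$ has an infinite Sylow $p$-subgroup $P$ and an infinite Sylow $q$-subgroup $Q$, where $p\ne q$. By (2), $P$ is non-abelian, so we can choose $W\trianglelefteq_o G$ with $PW/W$ non-abelian. By (2) again, $Q_0=Q\cap W$ is non-abelian, so we can choose $U\trianglelefteq_o G$ with $Q_0U/U$ non-abelian.

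Let $R$ be a Sylow $p$-subgroup of $N_G(Q_0)$. By the Frattini argument $G=WN_G(Q_0)$, so $RW/W$ is a Sylow $p$-subgroup of $G/W$. Hence $R$ is non-abelian, and so it is infinite by (C2). Therefore $R\cap U\ne1$, and $C_{Q_0}(R\cap U)$ is abelian. But Lemma 1 gives
$$Q_0=(Q_0\cap U)\,C_{Q_0}(R\cap U).$$
So $Q_0U/U$ is abelian, a contradiction. ∎

Let $\sigma$ be the set of primes $p$ for which the Sylow $p$-subgroups of $G$ are finite and nontrivial. These Sylow subgroups are abelian by (C2). For each $p\in\sigma$, fix a Sylow $p$-subgroup $S_p$ and an element $1\ne x_p\in S_p$, and choose $M_p\trianglelefteq_o G$ with
$$M_p\le V_{x_p}\qquad\text{and}\qquad M_p\cap S_p=1 .$$
Then $p\notin\pi(M_p)$.

**Lemma 5.** *The set $\sigma$ is finite.*

*Proof.* For $p,r\in\sigma$, write $p\to r$ if $r$ does not divide $|G:M_p|$. For fixed $p$, this holds for all but finitely many $r\in\sigma$. If $p\to r$, then every $r$-subgroup of $G$ lies in $M_p$. In particular $r\ne p$, and the following two statements hold.

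**(a)** *No nontrivial $p$-element of $G$ commutes with a nontrivial $r$-element.*

Indeed, the Sylow $r$-subgroups of $G$ are abelian Sylow subgroups of $M_p$. So $C_G(x_p)$ contains no nontrivial $r$-element, by Lemma 3. By Sylow's theorem and (C1), the centralizer of any nontrivial $p$-element is conjugate to $C_G(S_p)=C_G(x_p)$.

**(b)** *If $H\le G$, $p\in\pi(H)$ and $R$ is a Sylow $r$-subgroup of $H$, then $p\in\pi(N_H(R))$.*

Indeed, $R\le H\cap M_p$, so the Frattini argument gives $H=(H\cap M_p)N_H(R)$, while $p\notin\pi(H\cap M_p)$.

Suppose that $\sigma$ is infinite. Choose $p,q,r\in\sigma$ in turn so that $p\to q$, $p\to r$ and $q\to r$. Let $R$ be a Sylow $r$-subgroup of $G$ and put $H=N_G(R)$. By (b), both $p$ and $q$ lie in $\pi(H)$. Let $Q$ be a Sylow $q$-subgroup of $H$. By (b) applied to $p\to q$, the group $N_H(Q)$ has a nontrivial Sylow $p$-subgroup $P$. Thus $P$, $Q$ and $R$ are nontrivial finite abelian groups, $P$ normalizes $Q$, and $PQ$ normalizes $R$.

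Write $R$ additively, as a right $PQ$-module under conjugation. For a subgroup $X\le PQ$, let $\widehat X$ be the endomorphism of $R$ induced by $\sum_{g\in X}g$. Its image lies in $C_R(X)$. Hence (a) gives
$$\widehat Q=0\qquad\text{and}\qquad \widehat{P^y}=0\quad\text{for all }y\in Q .$$
For $1\ne g\in P$, (a) also gives $C_Q(g)=1$. So the conjugates $g^y=g[g,y]$ with $y\in Q$ are distinct, and they fill the coset $gQ$. Therefore, in $\operatorname{End}(R)$,
$$0=\sum_{y\in Q}\widehat{P^y}=|Q|\cdot\mathrm{id}+\sum_{1\ne g\in P}g\,\widehat Q=|Q|\cdot\mathrm{id}.$$
This is impossible, because $R$ is a nontrivial $r$-group and $r$ does not divide $|Q|$. ∎

**Proof of the Theorem.** By Proposition 2 we may assume that $G$ has no nontrivial abelian normal subgroup. By Lemma 5, the normal subgroup $M=\bigcap_{p\in\sigma}M_p$ is open, where $M=G$ if $\sigma$ is empty. No prime of $\sigma$ lies in $\pi(M)$, so $G$ has infinite Sylow $p$-subgroups for every $p\in\pi(M)$. By Lemma 4 there is at most one such prime. Hence $M$ is a pro-$p$ group for some prime $p$. ∎
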